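\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{The fully separable ball in multipartite C$^*$-algebras}
\author{Claude}
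\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest ball of fully separable elements around the identity of a tensor product of $m$ unital C$^*$-algebras. Rahaman and Wasilewski computed its radius for $m=2$. We show that for every $m$ the radius depends only on the ranks of the algebras, and we compute it exactly when one rank is at least the product of the others. Up to a polylogarithmic factor, we determine it for all triples of algebras, and for any number of algebras of the same rank $n$, where it is $n^{-\lfloor m/2\rfloor}$. As a consequence, we find the exponent of the optimal data hiding ratio against separable measurements for an odd number of parties, where the bounds of Lancien and Winter differ by a factor $\sqrt n$.
\end{abstract}

\section{Introduction}

How far must one move from the identity of a composite system before entanglement can appear? For two matrix algebras the answer in operator norm is due to Gurvits and Barnum \cite{GB02} in equal dimensions and to Ando \cite{Ando} in general. Rahaman and Wasilewski \cite{RW} settled the question for two unital C$^*$-algebras. The radius $\gamma(A,B)$ of the largest separable ball is the reciprocal of the smaller of the two ranks, the rank being the supremum of the dimensions of the irreducible representations. Li \cite{Li} has since shown that for two matrix algebras the same ball can be realized by local operations and classical communication.

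In this paper we consider the radius $\gamma=\gamma(A_1,\dots,A_m)$ of the largest \emph{fully} separable ball around the identity of $A_1\otimes\dots\otimes A_m$. If the ranks are $n_1,\dots,n_m$, put
\[
n_S=\prod_{j\in S}n_j,\qquad D=n_1\cdots n_m,\qquad \beta=\max_{S\subseteq\{1,\dots,m\}}\min(n_S,n_{S^c}).
\]
For matrix algebras the known estimates are
\begin{equation}\label{eq:known}
\beta\leqslant \frac1\gamma\leqslant 2^{m/2-1}\sqrt D .
\end{equation}
The first comes from partial transposition and the second from the Hilbert--Schmidt ball of \cite{GB03}; see \cite{LW}. The larger Hilbert--Schmidt balls of \cite{GB05,Hil} improve only the constant, and no such ball can do more, since its radius is at most $1$. So already for three copies of $M_n$ these bounds leave the order of $1/\gamma$ anywhere between $n$ and $n^{3/2}$. Our main result shows that the lower exponent is the correct one.

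\begin{theorem-non}
Let $m\geqslant2$ and let $A_1,\dots,A_m$ be unital C$^*$-algebras of ranks $n_1\leqslant\dots\leqslant n_m\leqslant\infty$. Then $\gamma=\gamma(A_1,\dots,A_m)$ depends only on the ranks, and $1/\gamma\geqslant\beta$. There are constants $c,\varepsilon>0$, depending only on $m$, for which the following hold.
\begin{enumerate}[{\normalfont (i)}]
\item We have $\gamma>0$ if and only if at most one rank is infinite. If $n_m\geqslant n_1\cdots n_{m-1}$, then
\[
1/\gamma=n_1\cdots n_{m-1}.
\]
\item If $m=3$ and $n_3<n_1n_2$, then
\[
n_3\leqslant 1/\gamma\leqslant c\,(1+\log n_3)^c\, n_3 .
\]
\item If all the ranks are equal to $n<\infty$, then
\[
n^{\lfloor m/2\rfloor}\leqslant 1/\gamma\leqslant c\,(1+\log n)^c\, n^{\lfloor m/2\rfloor}.
\]
\item For arbitrary finite ranks, $1/\gamma\leqslant c\,(1+\log D)^c\,\sqrt D\,\big(\beta/\sqrt D\big)^{\varepsilon}$.
\end{enumerate}
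\end{theorem-non}

For $m=2$, part (i) is the formula for $\gamma$ in \cite{RW}. Parts (i) and (ii) together cover every triple of C$^*$-algebras. Part (iv) says that the upper bound in \eqref{eq:known} has the right exponent only when the ranks can be split into two groups whose products have the same exponent. The equality $1/\gamma=\beta$ fails for three qubits (Remark \ref{rem:qubits}), so some loss in (ii) and (iii) is unavoidable. We expect that $1/\gamma\leqslant c\beta$ for all ranks. We do not prove this: the logarithmic factors remain, and for $m\geqslant4$ there are unequal ranks for which we do not determine the exponent.

Part (i) is elementary. The other parts come from one estimate (Theorem \ref{thm:flat}), which bounds a functional that is positive on separable elements in terms of selected flattenings of its argument. To prove it, we write an operator as a short sum of tree tensor networks, and then write each network as the mean of a random elementary tensor. An odd cycle among the vertices of the tree accounts for the gain over \eqref{eq:known}. The construction of the tree is modelled on the cut trees of Gomory and Hu \cite{GH}. The inequality behind it (Lemma \ref{lem:cut}) is a relative of the operator form of weak monotonicity of Lin, Kim and Hsieh \cite{LKH}. The passage from matrices to C$^*$-algebras uses the same tools as \cite{RW}.

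In the last section we apply the theorem to multipartite data hiding.

\section{Preliminaries}

All C$^*$-algebras are unital and $\otimes$ is the minimal tensor product.

\begin{definition}
The cone $\Sep\subseteq A_1\otimes\dots\otimes A_m$ of \emph{separable} elements is the norm closure of the finite sums of elements $a_1\otimes\dots\otimes a_m$ with all $a_j\geqslant0$. We put
\[
\gamma(A_1,\dots,A_m)=\sup\{r\geqslant0:\ 1-x\in\Sep\text{ whenever }x=x^*\text{ and }\|x\|\leqslant r\}.
\]
A bounded functional $\omega$ is \emph{block-positive} if it is nonnegative on $\Sep$.
\end{definition}

The supremum is attained, and $\gamma$ is symmetric in its arguments. Block-positive functionals are hermitian, so the Hahn--Banach theorem gives
\begin{equation}\label{eq:dual}
\gamma\geqslant r\quad\Longleftrightarrow\quad r\|\omega\|\leqslant\omega(1)\ \text{ for every block-positive }\omega .
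\end{equation}
Thus $1/\gamma$ is the multipartite analogue of the constant $\kappa$ of Musat and R\o{}rdam \cite{MR}.

A \emph{tensor} with set of \emph{legs} $J$ is an element $T\in\bigotimes_{i\in J}\mathbb C^{d_i}$. Its Euclidean norm is $\|T\|_2$. For $F\subseteq J$, the \emph{flattening} $T_F$ is the matrix whose rows are indexed by the legs in $F$ and whose columns are indexed by the legs in $F^c=J\setminus F$. We write $\|T\|_F$ for its operator norm, so that $\|T\|_F=\|T\|_{F^c}\leqslant\|T\|_2$. Moving the leg $i$ from one side to the other multiplies this norm by at most $\sqrt{d_i}$. We say that $F$ \emph{splits} a set $P$ if both $F$ and $F^c$ meet $P$.

All Gaussian vectors below are real and standard. We use two classical facts. The first is a form of the noncommutative Khintchine inequality; its iteration, which we also need, goes back to \cite{HP} (see also \cite{BLNH}).

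\begin{fact}[\cite{LPP}]\label{fact:khin}
There is an absolute constant $c_0$ such that, for matrices $a_k$ of a common size with at most $N$ rows and columns, and independent standard Gaussians $g_k$,
\[
\Big(\E\Big\|\sum_k g_ka_k\Big\|^4\Big)^{1/4}\leqslant c_0\sqrt{1+\log N}\,\max\Big(\Big\|\sum_k a_ka_k^*\Big\|^{1/2},\Big\|\sum_k a_k^*a_k\Big\|^{1/2}\Big).
\]
\end{fact}

\begin{fact}[{\cite[Chapter 5]{Janson}}]\label{fact:hyper}
If $q$ is a polynomial of degree at most $d$ in independent Gaussians, then $(\E|q|^2)^{1/2}\leqslant c_d\,\E|q|$, where $c_d$ depends only on $d$.
\end{fact}

\section{The matrix algebra case}\label{sec:matrix}

In this section and the next, $n_1,\dots,n_m$ are finite. We write $a\lesssim b$ if $a\leqslant c(1+\log D)^cb$ with $c$ depending only on $m$. We begin with the two elementary bounds. The first is the usual partial transposition test, and the second extends \cite[Corollary 8.4]{Ando}.

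\begin{prop}\label{prop:pt}
We have $\gamma(M_{n_1},\dots,M_{n_m})\leqslant1/\beta$.
\end{prop}
\begin{proof}
Fix $S$ and let $d=\min(n_S,n_{S^c})$. Choose $d$ standard basis vectors on each side of the cut, with corresponding matrix units $e_{ik}$ and $f_{ik}$. Then $x=\sum_{i,k}e_{ik}\otimes f_{ki}$ is a self-adjoint contraction. Transposing the factors in $S$ preserves $\Sep$ and turns $x$ into $d$ times a nonzero projection. Hence $1-rx\notin\Sep$ for $r>1/d$.
\end{proof}

\begin{prop}\label{prop:weyl}
For every C$^*$-algebra $A$ we have $\gamma(M_{n_1},\dots,M_{n_{m-1}},A)\geqslant1/N$, where $N=n_1\cdots n_{m-1}$.
\end{prop}
\begin{proof}
In each $M_{n_j}$ choose a basis of unitaries that is orthonormal for the normalized trace, for instance the Weyl unitaries. Let $u=u_1\otimes\dots\otimes u_{m-1}$ run over their $N^2$ tensor products, and expand a self-adjoint contraction as $x=\sum_uu\otimes x_u$. Then $b:=\sum_ux_u^*x_u=(\operatorname{tr}\otimes\mathrm{id})(x^*x)\leqslant1$, where $\operatorname{tr}$ is the normalized trace. The element
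\[
y_u=(1-Nu\otimes x_u)^*(1-Nu\otimes x_u)
\]
is positive in $C^*(u_1)\otimes\dots\otimes C^*(u_{m-1})\otimes A$. All factors but the last are commutative and finite dimensional, so $y_u$ is separable. Therefore so is
\[
\sum_uy_u+N^2\,1\otimes(1-b)=2N^2(1-x/N).\qedhere
\]
\end{proof}

To go further, we regard $x\in M_{n_1}\otimes\dots\otimes M_{n_m}$ as a tensor with legs
\[
I=\{1,\dots,m\}\cup\{1',\dots,m'\},
\]
where $j$ is the row index and $j'$ is the column index of the $j$-th factor.

\begin{definition}
A \emph{transversal} is a set $\sigma\subseteq I$ that contains exactly one of $j,j'$ for each $j$. A \emph{Dynkin system} is a family of subsets of $I$ that contains $\emptyset$ and is closed under complements and disjoint unions.
\end{definition}

The flattenings along transversals are the partial transposes of $x$. The following estimate is proved in Section \ref{sec:flat}.

\begin{theorem}\label{thm:flat}
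Let $\cD$ be a Dynkin system that contains no transversal. For every block-positive $\omega$ and every $x\in M_{n_1}\otimes\dots\otimes M_{n_m}$,
\[
|\omega(x)|\lesssim\omega(1)\,\max_{F\notin\cD}\|x\|_F .
\]
\end{theorem}

For odd $m$ we may take for $\cD$ the sets of even cardinality. Then only the flattenings with an odd number of legs on each side matter.

\begin{corollary}\label{cor:matrix}
Parts {\normalfont(ii)}, {\normalfont(iii)} and {\normalfont(iv)} of the main theorem hold for matrix algebras, with $\varepsilon=2^{-3^m}$.
\end{corollary}
\begin{proof}
The lower bounds are Proposition \ref{prop:pt}. Put $w(j)=\log n_j$, $w(j')=-\log n_j$ and $w(F)=\sum_{i\in F}w(i)$. Let $\|x\|\leqslant1$. To pass from $x$ to $x_F$ we move the row legs outside $F$ and the column legs inside $F$, and the product of their dimensions is $De^{-w(F)}$. The same applies to $F^c$, and $w(F^c)=-w(F)$. Hence
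\begin{equation}\label{eq:imb}
\|x\|_F\leqslant\sqrt D\,e^{-|w(F)|/2}.
\end{equation}
Suppose that $\cD$ is as in Theorem \ref{thm:flat} and that $|w(F)|\geqslant t$ for all $F\notin\cD$. By \eqref{eq:dual} and \eqref{eq:imb} we then get $1/\gamma\lesssim\sqrt D\,e^{-t/2}$. It remains to choose $\cD$ and $t$. The choice $\cD=\{\emptyset,I\}$, $t=0$ is always available.

In case (ii), let $\cD$ consist of the even sets. If $|F|$ is odd, then $w(F)$ is a signed sum of exactly one or of all three of the numbers $\log n_j$. So $|w(F)|\geqslant t:=\log(n_1n_2/n_3)$, and $\sqrt D\,e^{-t/2}=n_3$. Note also that $D\leqslant n_3^3$.

In case (iii), take $t=0$ if $m$ is even. If $m$ is odd, let $\cD$ consist of the even sets. For $|F|$ odd, $w(F)$ is an odd multiple of $\log n$, so we can take $t=\log n$.

In case (iv), put $\delta=\log(D/\beta^2)$. This is the minimum of $|w(\sigma)|$ over all transversals, and we may assume $\delta>0$. The function $|w|$ takes fewer than $3^m$ nonzero values, so it misses one of the intervals $[t,2t)$ with $t=2^{-k}\delta$, $1\leqslant k\leqslant3^m$. For this $t$, the family $\cD=\{F:|w(F)|<t\}$ is a Dynkin system without transversals, and $e^{-t/2}\leqslant(\beta/\sqrt D)^\varepsilon$.
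\end{proof}

\begin{remark}\label{rem:qubits}
Let $s_1,s_2,s_3$ be the Pauli matrices and let $h=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,s_{\pi(1)}\otimes s_{\pi(2)}\otimes s_{\pi(3)}$ be the scalar spin chirality. Its value in a pure product state is the determinant of three unit vectors, so $\omega=\Tr((1+h)\,\cdot\,)$ is block-positive. The eigenvalues of $h$ are $0$ (four times) and $\pm2\sqrt3$ (twice each). By \eqref{eq:dual}, $1/\gamma(M_2,M_2,M_2)\geqslant\frac12+\sqrt3$, whereas $\beta=2$.
\end{remark}

\section{The flattening estimate}\label{sec:flat}

In this section we prove Theorem \ref{thm:flat}. We fix $\cD$ and a block-positive $\omega$. Note that if $P\subseteq Q$ both belong to $\cD$, then so does $Q\setminus P=(Q^c\cup P)^c$.

\subsection*{Truncating a tensor}

Two sets of legs $F$ and $K$ determine four \emph{corners}. They form two \emph{opposite} pairs: $F\cap K$ and $(F\cup K)^c$, and $F\setminus K$ and $K\setminus F$. We say that $F$ and $K$ \emph{cross} if all four corners are nonempty.

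Let $T=\sum_\alpha s_\alpha u_\alpha\otimes v_\alpha$ be a Schmidt decomposition across $K$ and $K^c$, and let $\theta>0$. \emph{Truncating $T$ across $K$ at $\theta$} means writing $T=T'+T''$, where $T'$ collects the terms with $s_\alpha>\theta$. Thus $\|T''\|_K\leqslant\theta$, and both parts have Euclidean norm at most $\|T\|_2$.

\begin{lemma}\label{lem:cut}
If $F$ and $K$ do not cross, then $\|T'\|_F$ and $\|T''\|_F$ are at most $\|T\|_F$. For any $F$ and either pair $X,Y$ of opposite corners,
\[
\|T'\|_F\leqslant\theta^{-1}\|T\|_X\|T\|_Y .
\]
\end{lemma}
\begin{proof}
For the first claim we may pass to complements and assume $F\subseteq K$. Then $T'$ and $T''$ arise from $T$ by applying orthogonal projections to the legs in $K^c\subseteq F^c$, which does not increase $\|\cdot\|_F$.

For the second claim, replacing $F$ by $F^c$ exchanges the two pairs, so let $X=F\cap K$ and $Y=(F\cup K)^c$. View $u_\alpha$ as a matrix with row legs $X$ and column legs $K\setminus F$. View $v_\alpha$ as a matrix with row legs $F\setminus K$ and column legs $Y$. By orthonormality,
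\[
\Big\|\sum_\alpha s_\alpha^2u_\alpha u_\alpha^*\Big\|=\|T\|_X^2,\qquad \Big\|\sum_\alpha s_\alpha^2v_\alpha^*v_\alpha\Big\|=\|T\|_Y^2 .
\]
Since $T'_F=\sum_{s_\alpha>\theta}s_\alpha(u_\alpha\otimes1)(1\otimes v_\alpha)$, the operator Cauchy--Schwarz inequality gives
\[
\|T'\|_F\leqslant\Big\|\sum_{s_\alpha>\theta}s_\alpha u_\alpha u_\alpha^*\Big\|^{1/2}\Big\|\sum_{s_\alpha>\theta}s_\alpha v_\alpha^*v_\alpha\Big\|^{1/2}.
\]
Now use $s_\alpha\leqslant s_\alpha^2/\theta$ in both sums.
\end{proof}

\subsection*{Decomposition into trees}

\begin{definition}
A \emph{node} is a tensor $T$ with $\|T\|_2\leqslant\sqrt D$ and with at most $2m$ legs, each of dimension at most $D$. Its legs consist of a nonempty set $C\in\cD$ of \emph{outer} legs, and of \emph{inner} legs $e$, each carrying a weight $\theta_e\geqslant1$. We attach to a node the following families of sets of its legs:
\[
\cO=\{F:F\cap C\notin\cD\},\qquad \cS=\{F:F\text{ splits }C\},\qquad \cS_e=\{F:F\text{ splits }C\cup\{e\}\}.
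\]
For $L\geqslant1$, the node is \emph{$L$-bounded} if $\|T\|_F\leqslant L$ for $F\in\cO$, and $\|T\|_F\leqslant L\theta_e$ for every inner leg $e$ and $F\in\cS_e$. It is \emph{$L$-final} if in addition $\|T\|_F\leqslant L$ for $F\in\cS$.
\end{definition}

All these families are closed under complements, and $\cO\subseteq\cS$. We will only truncate across sets in $\cS\setminus\cO$, because of the next lemma.

\begin{lemma}\label{lem:corner}
Let $K\in\cS\setminus\cO$, let $\cF$ be one of the families $\cO,\cS,\cS_e$, and let $F\in\cF$. Then $F$ and $K$ have opposite corners $X\in\cF$ and $Y\in\cS$.
\end{lemma}
\begin{proof}
As $K$ splits $C$, every corner that meets $C$ belongs to $\cS$.

Let $\cF=\cO$. Since $\cD$ is closed under disjoint unions, one of $F\cap K$ and $F\setminus K$ lies in $\cO$. Replacing $K$ by $K^c$ if necessary, assume that $F\cap K\in\cO$. Since $K\cap C\in\cD$, also $K\setminus F\in\cO$. One of the two corners inside $K^c$ meets $C$, and we take it as $Y$.

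Otherwise $\cF$ consists of the sets that split $P$, where $P=C$ or $P=C\cup\{e\}$. Pick $a\in C\cap K$ and $b\in C\setminus K$. If $F$ separates $a$ from $b$, they lie in opposite corners. If not, some $p\in P$ lies on the other side of $F$, and its corner is opposite to that of $a$ or of $b$. In both cases we have opposite corners $X$ and $Y$ such that $X$ meets $P$ and $Y$ meets $C$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $T$ be an $L$-bounded node with outer set $C$. There is $L'\lesssim L$ such that $T$ is the sum of an $L'$-final node and of $\lesssim1$ tensors of the form $\theta^{-1}\,U*V$. Here $U$ and $V$ are $L'$-bounded nodes whose outer sets partition $C$, and $*$ is contraction along a new common inner leg of weight $\theta$. The old inner legs keep their weights.
\end{lemma}
\begin{proof}
Let $p\geqslant0$ be the least integer with $2^p\geqslant\sqrt D$. Put $\nu=4^m(p+1)$ and $\Lambda=5\sqrt\nu$. For a tensor $R$ with the same legs as $T$ define
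\[
[R]_F=\Lambda^{-|F||F^c|}\|R\|_F,\qquad [R]_\cF=\max_{F\in\cF}[R]_F ,
\]
so that $[R]_F\leqslant\|R\|_F\leqslant\Lambda^{m^2}[R]_F$. Start with $R=T$ and go through the levels $t=2^pL,\,2^{p-1}L,\dots,L$. At level $t$, go once through all $K\in\cS\setminus\cO$. For each of them, truncate $R$ across $K$ at
\[
\theta=\Lambda^{|K||K^c|}\,t,
\]
set $R'$ aside, and replace $R$ by $R''$. There are at most $4^m$ truncations at each level and at most $\nu$ in total.

\emph{One truncation.} Suppose that $[R]_\cS\leqslant5t$. Let $\cF$ be one of the families of Lemma \ref{lem:corner} and let $F\in\cF$. If $F$ does not cross $K$, then $[R']_F$ and $[R'']_F$ are at most $[R]_F$. If it does, take $X,Y$ from Lemma \ref{lem:corner} and let $X',Y'$ be the other two corners. Then
\[
|F||F^c|+|K||K^c|-|X||X^c|-|Y||Y^c|=2|X'||Y'|\geqslant2,
\]
so Lemma \ref{lem:cut} gives
\[
[R']_F\leqslant\Lambda^{-2}t^{-1}[R]_X[R]_Y\leqslant\frac{[R]_\cF}{5\nu}.
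\]
We draw three conclusions.
\begin{enumerate}[(a)]
\item Both $[R']_\cF$ and $[R'']_\cF$ are at most $(1+\frac1{5\nu})[R]_\cF$.
\item For each $F\in\cS$ we have $[R'']_F\leqslant[R]_F+4^{-m}t$.
\item We have $[R']_\cS\leqslant5t$.
\end{enumerate}

\emph{One level.} We claim that $[R]_\cS\leqslant4t$ at the start of level $t$. This holds at the first level, because $\|T\|_2\leqslant\sqrt D$. If it holds at level $t$, then by (b) the assumption $[R]_\cS\leqslant5t$ persists throughout that level. A set $K\in\cS\setminus\cO$ satisfies $[R]_K\leqslant t$ right after its own truncation, hence $[R]_K\leqslant2t$ at the end of the level. Moreover $(1+\frac1{5\nu})^\nu\leqslant2$, so by (a) all remainders and all pieces set aside so far satisfy
\begin{equation}\label{eq:kept}
[\,\cdot\,]_\cO\leqslant2L,\qquad [\,\cdot\,]_{\cS_e}\leqslant2L\theta_e .
\end{equation}
In particular $[R]_\cO\leqslant2t$. Thus $[R]_\cS\leqslant2t$ at the end of the level, which proves the claim for the next one.

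Put $L'=5\Lambda^{m^2}L$. The last remainder satisfies \eqref{eq:kept} and $[R]_\cS\leqslant2L$, so it is $L'$-final.

\emph{The pieces.} Let $R'=\sum_{s_\alpha>\theta}s_\alpha u_\alpha\otimes v_\alpha$ be a nonzero piece, obtained by truncating across $K$ at level $t$. As $\theta\geqslant1$, the sum has at most $D$ terms. Introduce a new leg $f$ with standard basis $(\xi_\alpha)$ and weight $\theta_f=\theta$, and put
\[
U=\sum_{s_\alpha>\theta}s_\alpha\,u_\alpha\otimes\xi_\alpha,\qquad V=\theta\sum_{s_\alpha>\theta}\xi_\alpha\otimes v_\alpha .
\]
Then $R'=\theta^{-1}\,U*V$. The outer sets $C\cap K$ and $C\setminus K$ are nonempty and belong to $\cD$. We obtain $U$ from $R'$ by applying an operator of norm at most $1$ to the legs in $K^c$, and $V$ by applying one to the legs in $K$. Hence $U$ and $V$ are nodes, $\|U\|_F\leqslant\|R'\|_F$ for $F\subseteq K$, and $\|V\|_F\leqslant\|R'\|_F$ for $F\subseteq K^c$.

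To check that $U$ is $L'$-bounded, it is enough to consider sets $F$ not containing $f$, that is, $F\subseteq K$. If $F\cap C\notin\cD$, or if $F$ splits $(C\cap K)\cup\{e\}$ for an old inner leg $e$, the required bound follows from \eqref{eq:kept}. If $F$ splits $(C\cap K)\cup\{f\}$, then $F$ meets $C$ and therefore splits $C$. In that case (c) gives $\|U\|_F\leqslant5\Lambda^{m^2}t\leqslant L'\theta$. The argument for $V$ is the same.
\end{proof}

By a \emph{tree of nodes} we mean a finite tree whose vertices are nodes with outer sets partitioning $I$, and whose edges are their inner legs. Its \emph{contraction} along all edges is a tensor with legs $I$.

\begin{corollary}\label{cor:tree}
Suppose that $\|x\|_F\leqslant1$ for all $F\notin\cD$. Then $x$ is a sum of $\lesssim1$ tensors $\big(\prod_e\theta_e\big)^{-1}y$, where each $y$ is the contraction of a tree of $L$-final nodes with edge weights $\theta_e$, and $L\lesssim1$.
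\end{corollary}
\begin{proof}
The set $\{1,\dots,m\}$ is a transversal, so $\|x\|\leqslant1$ and $\|x\|_2\leqslant\sqrt D$. Thus $x$ is a $1$-bounded node without inner legs. Apply Lemma \ref{lem:split} to $x$, then to the resulting nodes $U$ and $V$, and so on. The outer sets strictly decrease, so the recursion has depth at most $2m$.
\end{proof}

\subsection*{Estimating one tree}

We need a probabilistic lemma and a combinatorial one.

\begin{lemma}\label{lem:gauss}
Let $T$ be a tensor with legs $0,1,\dots,l$, each of dimension at most $D$, where $1\leqslant l<2m$. Let $v$ be the vector obtained by contracting the legs $1,\dots,l$ with independent Gaussian vectors $g_1,\dots,g_l$. Let $B$ be a random positive semidefinite matrix whose entries are polynomials of degree at most $4m^2$ in $g_2,\dots,g_l$ and in further Gaussians independent of $g_1,\dots,g_l$. Then
\[
\E\langle Bv,v\rangle\lesssim\max_{F:\ 0\in F,\ 1\notin F}\|T\|_F^2\cdot\E\Tr B .
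\]
\end{lemma}
\begin{proof}
Write $v=Gg_1$, where the matrix $G$ is the contraction of $T$ with $g_2,\dots,g_l$. Averaging over $g_1$ first, we get
\[
\E\langle Bv,v\rangle=\E\Tr(BGG^*)\leqslant\big(\E\|G\|^4\big)^{1/2}\big(\E(\Tr B)^2\big)^{1/2}.
\]
The last factor is $\lesssim\E\Tr B$ by Fact \ref{fact:hyper}. Apply Fact \ref{fact:khin} to $g_l$, conditionally on the other vectors. The two norms on its right-hand side are those of the matrices obtained by leaving the leg $l$ uncontracted and attaching it to the columns or to the rows. Repeat this with $g_{l-1},\dots,g_2$. All matrices that occur have at most $D^{2m}$ rows and columns, so $(\E\|G\|^4)^{1/4}\lesssim\max_{0\in F,\,1\notin F}\|T\|_F$.
\end{proof}

For a function $a:I\to\mathbb R$ we write $a(F)=\sum_{i\in F}a(i)$.

\begin{lemma}\label{lem:odd}
Let $\cP$ be a partition of $I$ into $q$ members of $\cD$. There is $a:I\to[0,\infty)$ such that $a(I)=q-1$ and
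\[
a(\sigma)\geqslant\#\{P\in\cP:P\subseteq\sigma\}\qquad\text{for every transversal }\sigma .
\]
\end{lemma}
\begin{proof}
Form a multigraph on $\cP$ by joining, for each $j$, the block containing $j$ to the block containing $j'$. If it were bipartite, the union of one colour class would be a transversal belonging to $\cD$. So it has a cycle of odd length $r$, which is a loop if $r=1$. A transversal cannot contain both ends of an edge, so it contains at most $(r-1)/2$ blocks of this cycle. Put mass $1$ on one element of each of the $q-r$ other blocks, and add mass $(r-1)/2$ to each of the legs $1$ and $1'$.
\end{proof}

\begin{prop}\label{prop:tree}
If $y$ is the contraction of a tree of $L$-final nodes, then
\[
|\omega(y)|\lesssim L^{2m}\,\omega(1)\prod_e\theta_e .
\]
\end{prop}
\begin{proof}
We label the nodes by their outer sets $C$ and choose a leg $i_C\in C$ in each. Attach independent Gaussian vectors $g_e$ to the edges and $g_i$ to all legs $i\in I$ other than the $i_C$. For these legs put $v_i=g_i$. Let $v_{i_C}$ be the contraction of the node $C$ with the Gaussian vectors on all its other legs. Each Gaussian vector occurs exactly twice in $\bigotimes_{i\in I}v_i$, and $\E\,g\otimes g=\sum_k\xi_k\otimes\xi_k$ for the standard basis $(\xi_k)$. Hence
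\begin{equation}\label{eq:mean}
y=\E\bigotimes_{i\in I}v_i .
\end{equation}

\emph{Polarization.} As an operator, $\bigotimes_iv_i$ is $\bigotimes_jv_j\,\overline{v_{j'}}^{\,*}$. For a transversal $\sigma$ let $Q_\sigma=\omega(p_1\otimes\dots\otimes p_m)\geqslant0$, where $p_j=v_jv_j^*$ if $j\in\sigma$ and $p_j=\overline{v_{j'}}\,\overline{v_{j'}}^{\,*}$ if $j'\in\sigma$. For any vectors $\zeta,\eta$,
\[
\zeta\eta^*=\frac14\sum_{z^4=1}z\,(\zeta+z\eta)(\zeta+z\eta)^*,\qquad \zeta\zeta^*+\eta\eta^*=\frac14\sum_{z^4=1}(\zeta+z\eta)(\zeta+z\eta)^*.
\]
Using this in every factor, block-positivity gives $|\omega(\bigotimes_iv_i)|\leqslant\sum_\sigma Q_\sigma$. We apply this inequality to the vectors $e^{-a(i)/2}v_i$ and use \eqref{eq:mean}. For every $a:I\to\mathbb R$ we obtain
\begin{equation}\label{eq:polar}
|\omega(y)|\leqslant e^{a(I)/2}\sum_\sigma e^{-a(\sigma)}\,\E Q_\sigma .
\end{equation}

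\emph{Removing the correlations.} Fix $\sigma$ and order the nodes as follows. First list all nodes with $C\not\subseteq\sigma$; there is at least one. Then proceed as in Prim's algorithm: among the edges that join a listed node to an unlisted one, take one of least weight, list its new endpoint $C$, and call this edge $e(C)$.

In this order, replace the vectors $v_{i_C}$ one at a time by fresh independent Gaussian vectors. If $i_C\notin\sigma$, then $Q_\sigma$ does not change. If $i_C\in\sigma$, then $Q_\sigma=\langle Bv_{i_C},v_{i_C}\rangle$, where $B\geqslant0$ is a polynomial of degree at most $4m^2$ in the Gaussians, determined by the current vectors $v_i$ with $i\in\sigma\setminus\{i_C\}$. The replacement turns $\E Q_\sigma$ into $\E\Tr B$. We apply Lemma \ref{lem:gauss} with $i_C$ as the leg $0$.
\begin{itemize}
\item If $C\not\subseteq\sigma$, take any $i\in C\setminus\sigma$ as the leg $1$. The matrix $B$ does not involve $g_i$. The sets $F$ in the lemma split $C$, so the replacement costs a factor $\lesssim L^2$.
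\item If $C\subseteq\sigma$, take $e(C)$ as the leg $1$. The matrix $B$ does not involve $g_{e(C)}$, because the other endpoint of $e(C)$ has already been treated. The sets $F$ split $C\cup\{e(C)\}$, so the replacement costs a factor $\lesssim L^2\theta_{e(C)}^2$.
\end{itemize}
At most $m$ nodes have $i_C\in\sigma$. At the end all the $v_i$ are independent Gaussian vectors, and the expectation equals $\omega(1)$. For the original vectors we conclude that
\begin{equation}\label{eq:cost}
\E Q_\sigma\lesssim L^{2m}\,\omega(1)\prod_{C\subseteq\sigma}\theta_{e(C)}^2 .
\end{equation}

\emph{The choice of $a$.} For $s\geqslant0$, delete the edges with $\log\theta_e^2>s$. The components of the remaining forest define a partition $\cP_s$ of $I$ into members of $\cD$. Let $a_s$ be the function that Lemma \ref{lem:odd} assigns to $\cP_s$. It is piecewise constant in $s$ and vanishes for large $s$. Put $a=\int_0^\infty a_s\,ds$. Since $|\cP_s|-1$ is the number of deleted edges,
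\[
a(I)=\sum_e\log\theta_e^2 .
\]

Suppose that $C\subseteq\sigma$ and $\log\theta_{e(C)}^2>s$. By the minimality of $e(C)$, every edge leaving the set of nodes listed before $C$ is deleted. So $C$ is the first listed node of its component. It follows that the block of $\cP_s$ containing $C$ lies in $\sigma$, and that different such nodes $C$ give different blocks. Therefore
\[
\sum_{C\subseteq\sigma}\log\theta_{e(C)}^2\leqslant\int_0^\infty\#\{P\in\cP_s:P\subseteq\sigma\}\,ds\leqslant a(\sigma).
\]
By \eqref{eq:cost}, each of the $2^m$ terms of the sum in \eqref{eq:polar} is $\lesssim L^{2m}\omega(1)$. Finally $e^{a(I)/2}=\prod_e\theta_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By homogeneity assume that $\max_{F\notin\cD}\|x\|_F=1$. Decompose $x$ by Corollary \ref{cor:tree} and apply Proposition \ref{prop:tree} to each summand. The weights cancel, and we get $|\omega(x)|\lesssim\omega(1)$.
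\end{proof}

\section{The C$^*$-algebra case}

We now replace the algebras by matrix algebras, one factor at a time. As in \cite{RW}, we rely on the following two results.

\begin{fact}[{\cite[Lemma 2.7]{Smith}}]\label{fact:smith}
If $A$ has an irreducible representation of dimension at least $k$, then for each $\epsilon>0$ there are unital completely positive maps $\varphi:M_k\to A$ and $\psi:A\to M_k$ with $\|\psi\varphi-\mathrm{id}\|_{cb}<\epsilon$.
\end{fact}

\begin{fact}[{\cite[IV.1.4.6]{Blackadar}}]\label{fact:bidual}
If $A$ has finite rank $n$, then $A^{**}\cong\bigoplus_{k\leqslant n}M_k\otimes Z_k$, where the $Z_k$ are commutative von Neumann algebras, possibly zero.
\end{fact}

\begin{prop}\label{prop:reduce}
If $A$ has rank $n$ and $k\leqslant n$ is finite, then
\[
\gamma(A,A_2,\dots,A_m)\leqslant\gamma(M_k,A_2,\dots,A_m).
\]
Equality holds if $k=n$.
\end{prop}
\begin{proof}
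Put $B=A_2\otimes\dots\otimes A_m$. Let $x\in M_k\otimes B$ be self-adjoint with $\|x\|\leqslant\gamma(A,A_2,\dots,A_m)$, and take $\varphi,\psi$ from Fact \ref{fact:smith}. Then $1-(\varphi\otimes\mathrm{id})(x)$ is separable, and hence so is $1-(\psi\varphi\otimes\mathrm{id})(x)$. Letting $\epsilon\to0$ proves the inequality.

Now let $n$ be finite and put $r=\gamma(M_n,A_2,\dots,A_m)$. By the first part, $\gamma(M_k,A_2,\dots,A_m)\geqslant r$ for all $k\leqslant n$. The same bound then holds with any finite direct sum of such $M_k$ as the first factor. By Fact \ref{fact:bidual} and approximation by simple functions, $A^{**}$ is the norm closure of a directed union of unital subalgebras of this form. Thus $\gamma(A^{**},A_2,\dots,A_m)\geqslant r$, where $A^{**}$ is regarded as a C$^*$-algebra.

The inclusion of $A$ in $A\otimes B$ extends to a normal $*$-homomorphism $A^{**}\to(A\otimes B)^{**}$ whose range commutes with $1\otimes B$. By Fact \ref{fact:bidual}, $A^{**}$ is a nuclear C$^*$-algebra, so we obtain a $*$-homomorphism $\pi:A^{**}\otimes B\to(A\otimes B)^{**}$. Let $\omega$ be block-positive on $A\otimes B$. Then $\omega\circ\pi$ extends $\omega$. It is block-positive, because it is normal in the first variable and $A_+$ is weak$^*$ dense in $(A^{**})_+$. Hence $r\|\omega\|\leqslant r\|\omega\circ\pi\|\leqslant\omega(1)$, and we conclude by \eqref{eq:dual}.
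\end{proof}

\begin{proof}[Proof of the main theorem]
Applying Proposition \ref{prop:reduce} to each factor gives $\gamma\leqslant\gamma(M_{k_1},\dots,M_{k_m})$ for all finite $k_j\leqslant n_j$. By Proposition \ref{prop:pt} we get $1/\gamma\geqslant\beta$. In particular $\gamma=0$ if two ranks are infinite.

Otherwise $N=n_1\cdots n_{m-1}$ is finite, and Propositions \ref{prop:reduce} and \ref{prop:weyl} give
\[
\gamma=\gamma(M_{n_1},\dots,M_{n_{m-1}},A_m)\geqslant1/N .
\]
If $n_m\geqslant N$, then the choice $S=\{m\}$ shows that $\beta\geqslant N$, so $\gamma=1/N$. This proves (i).

If all ranks are finite, then $\gamma=\gamma(M_{n_1},\dots,M_{n_m})$, and (ii), (iii) and (iv) follow from Corollary \ref{cor:matrix}. In every case $\gamma$ is determined by the ranks.
\end{proof}

\section{The gap in the bounds of Lancien and Winter}

For a self-adjoint $h\in M_{n_1}\otimes\dots\otimes M_{n_m}$, let $\|h\|_{\mathrm{SEP}}$ be the supremum of $\sum_k|\Tr(hE_k)|$ over all finite families $E_k\in\Sep$ with sum $1$. The \emph{data hiding ratio} against separable measurements is
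\[
R_{\mathrm{SEP}}(n_1,\dots,n_m)=\sup_{h\neq0}\frac{\|h\|_1}{\|h\|_{\mathrm{SEP}}},
\]
where $\|\cdot\|_1$ is the trace norm. Its connection with separable balls was observed in \cite{MWW}. For $m$ parties of dimension $n$, Lancien and Winter \cite{LW} bounded it from below by a multiple of $n^{\lfloor m/2\rfloor}$ and from above by $2^{m/2-1}n^{m/2}$. For odd $m$ the two exponents differ. The main theorem shows that the exponent of their construction is optimal.

\begin{corollary}
We have $R_{\mathrm{SEP}}(n_1,\dots,n_m)=1/\gamma(M_{n_1},\dots,M_{n_m})$. In particular, for $m$ parties of dimension $n$,
\[
n^{\lfloor m/2\rfloor}\leqslant R_{\mathrm{SEP}}\leqslant c\,(1+\log n)^c\,n^{\lfloor m/2\rfloor},
\]
with $c$ depending only on $m$.
\end{corollary}
\begin{proof}
Grouping the $E_k$ according to the sign of $\Tr(hE_k)$ shows that $\|\cdot\|_{\mathrm{SEP}}$ is the support function of the closed convex set $\{y=y^*:1\pm y\in\Sep\}$. This set contains the self-adjoint ball of radius $r$ exactly when $r\leqslant\gamma$. The support function of that ball is $r\|\cdot\|_1$.
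\end{proof}

\begin{remark}
By \eqref{eq:imb} and the proof of Proposition \ref{prop:pt}, $1/\beta$ is exactly the radius of the largest ball on which all partial transposes are positive. The expected inequality $1/\gamma\leqslant c\beta$ would therefore say that partial transposition always detects the separable radius up to a constant. The proof of Corollary \ref{cor:matrix} gives $1/\gamma\lesssim\beta$ whenever the sets $F$ with $|w(F)|<\log(D/\beta^2)$ generate a Dynkin system without transversals. This condition can fail for $m\geqslant4$. One cannot simply treat all flattenings at once instead, as overlapping marginals do not in general admit a simultaneous smoothing \cite{Collins}. Our argument also says nothing about measurements implemented by local operations and classical communication.
\end{remark}

\end{document}
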